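\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[L\'evy-type generators with smooth coefficients]{Smooth coefficients do not imply well-posedness of the martingale problem for L\'evy-type generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
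We construct a L\'evy-type generator on $\R^3$ with infinitely differentiable coefficients, all of whose derivatives are bounded, such that the martingale problem has more than one solution and no Feller semigroup has this generator. Thus the classical uniqueness theorem for degenerate diffusions with smooth coefficients does not extend to jump processes. We then determine how much noise restores uniqueness. Let the L\'evy measure of a L\'evy generator $L$ dominate that of a non-degenerate $\alpha$-stable process, and let $K_t$ be a non-local operator of order $\beta\le2$ with $\gamma$-H\"older coefficients, $0\le\gamma\le1$. The martingale problem for $L+K_t$ is well-posed if $\beta<\alpha+\gamma$, and it can be ill-posed if $\beta>\alpha+\gamma$. Regularity beyond $\gamma=1$ does not move this threshold: for $\beta>\alpha+1$ uniqueness can fail with coefficients that are $C^\infty$ in space.
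\end{abstract}

\maketitle

\section{Introduction}

The generator of a L\'evy process in $\Rd$ has the form
\begin{equation}\label{eq:L}
\begin{split}
Lf(x)&=\sum_{i,j=1}^d a_{ij}\partial_{ij}^2f(x)+b\cdot\nabla f(x)\\
&\quad+\int\big[f(x+y)-f(x)-\one_{\{|y|\le1\}}y\cdot\nabla f(x)\big]\nu(dy),
\end{split}
\end{equation}
where $(a_{ij})$ is positive semi-definite, $b\in\Rd$, and $\nu$ is a L\'evy measure. Its characteristic exponent $\psi$ is given by $Le^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$. To obtain processes that are not translation invariant, one adds to $L$ an operator
\begin{equation}\label{eq:K}
K_tf(x)=\int\big[f(x+y)-f(x)-\one_{\beta>1}\one_{\{|y|\le1\}}y\cdot\nabla f(x)\big]M(t,x,dy),
\end{equation}
where $M$ is a measurable kernel and $0<\beta\le2$. The basic question is for which $M$ the martingale problem for $L+K_t$ is well-posed.

For a signed measure $\Pi$ on $\Rd\setminus\{0\}$ put $[\Pi]_\beta:=\int(1\wedge|y|^\beta)|\Pi|(dy)$. We say that $K_t$ is \emph{of order $\beta$} if $\sup_{t,x}[M(t,x,\cdot)]_\beta<\infty$. It has \emph{$\gamma$-H\"older coefficients}, $0\le\gamma\le1$, if in addition
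\[
[M(t,x,\cdot)-M(t,x',\cdot)]_\beta\le C|x-x'|^\gamma,\qquad t\ge0,\ x,x'\in\Rd.
\]
For $\gamma=0$ this is no further restriction. It has \emph{$C^m$ coefficients}, $1\le m\le\infty$, if
\[
M(t,x,dy)=\kappa(t,x,y)\Pi_t(dy),\qquad\sup_t[\Pi_t]_\beta<\infty,
\]
where $\kappa$ and each of its $x$-derivatives of order at most $m$ are bounded in $(t,x,y)$.

Most of the known results let $L$ be non-degenerate and $K_t$ be no stronger than $L$. Komatsu \cite{Ko} treated lower order perturbations of stable generators with a smooth spectral density. Jin \cite{Jin} assumed only that
\begin{equation}\label{eq:lower}
\nu(B)\ge\int_{\Sd}\mu(d\theta)\int_0^\infty\one_B(r\theta)\frac{dr}{r^{1+\alpha}},\qquad B\in\mathcal B(\Rd),
\end{equation}
for some $\alpha\in(0,2)$ and some finite measure $\mu$ whose support spans $\Rd$, and proved well-posedness for every $K_t$ of order $\beta<\alpha$. Operators whose variable part has the same order as their non-degenerate part are treated, under continuity assumptions, in \cite{BT,CZ,CKP,Hoh,KKS,MP}, among many others. Terms of higher order have been studied in special situations. For $\alpha<1$, a drift with H\"older exponent above $1-\alpha$ is admissible \cite{CZZ}, and this exponent cannot be lowered \cite{TTW}. Equations driven by independent noises of different orders are considered in \cite{KKR}.

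The other classical source of uniqueness is smoothness. A diffusion generator whose coefficients have two bounded derivatives has a well-posed martingale problem, however degenerate it is; see \cite[Chapters 5 and 6]{SV}. For jump operators, the corresponding results assume that the order is at most one \cite{Gr}, or that the kernel is Lipschitz in a transport sense, as required by It\^o's construction \cite{Kol,St04}. It is natural to expect that enough smoothness always suffices. This is part of the problem of deciding which symbols belong to Feller processes \cite{BSW,Ja}. The examples of non-uniqueness known to us, such as those in \cite{BBCK,TTW}, all have irregular coefficients.

Our first main result shows that this expectation is false.

\begin{thm}\label{thm:smooth}
Let $d\ge3$. In each of the following two cases there is a time-independent operator $K$ of the form \eqref{eq:K} such that the martingale problem for $L+K$ has more than one solution starting from the origin, and no Feller semigroup has a generator that agrees with $L+K$ on $C_c^\infty(\Rd)$.

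\emph{(i)} $L=\partial_3$, and $K$ is of order $\beta$ with $C^\infty$ coefficients for all $\beta\in(1,2]$ simultaneously.

\emph{(ii)} $L=\triangle^{\alpha/2}+\partial_3$, and $K$ is of order $\beta$ with $C^m$ coefficients. Here $m\in\mathbb N$, $\beta\in(1,2]$ and $0<\alpha<(\beta-1)/(m+\beta)$ may be prescribed.
\end{thm}

In case (i) the symbol $q(x,\xi)$ of $L+K$ is smooth in both variables, and
\[
|\nabla_x^jq(x,\xi)|\le C_{j,\eps}(1+|\xi|)^{1+\eps}\qquad\text{for all }j\ge0,\ \eps>0.
\]
The order cannot be lowered to $\beta=1$. In that case, for bounded jumps and $C^1$ coefficients, thinning leads to a stochastic equation that is Lipschitz in the $L^1$ sense, and uniqueness follows from \cite{Gr,Ku}. Case (ii) shows that no fixed number of derivatives suffices even if the jump kernel is bounded below by that of some fractional Laplacian.

Our second main result finds the order up to which a stable component restores uniqueness.

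\begin{thm}\label{thm:threshold}
Let $d\ge1$, let $L$ satisfy \eqref{eq:lower}, and let $0<\beta\le2$ and $0\le\gamma\le1$.

\emph{(i)} If $\beta<\alpha+\gamma$, then the martingale problem for $L+K_t$ is well-posed for every $K_t$ of order $\beta$ with $\gamma$-H\"older coefficients.

\emph{(ii)} If $\beta>\alpha+\gamma$ and $|\psi(\xi)|\le C(1+|\xi|^\alpha)$, then there is a $K_t$ of order $\beta$ with $\gamma$-H\"older coefficients for which uniqueness fails. If $\beta>\alpha+1$, then $K_t$ can be chosen with $C^\infty$ coefficients.
\end{thm}

The case $\gamma=0$ of (i) is Jin's theorem. For $\gamma>0$ the perturbation may have higher order than the stable part, and it may be singular, non-symmetric and degenerate. Part (i) follows from a general criterion, Theorem \ref{thm:general}, which also allows a variable and degenerate diffusion matrix. The bound on $\psi$ in (ii) holds for every strictly $\alpha$-stable process. We do not treat the borderline $\beta=\alpha+\gamma$, and the operators constructed in (ii) depend on time. We do not know whether Theorem \ref{thm:smooth} holds for $d\le2$, or for $m=\infty$ and some $\alpha>0$.

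The mechanism behind the smooth examples can be seen on the line. Let
\[
K_tf(x)=\frac{k(x)}{t^2}\big[f(x+t)-f(x)-tf'(x)\big],\qquad k(x)=1-x\ \text{ near }0.
\]
While the process stays near $0$, the quantity $(1-X_t)/t$ is constant between jumps and drops by one at each jump. Its fractional part is therefore conserved, but it is not determined by the initial value $X_0=0$. In general, jumps of length $h$ leave $h$-periodic functions unchanged, whereas their compensator stretches space at the rate $h^{1-\beta}$. Stable noise destroys such functions at the rate $h^{-\alpha}$, which explains the threshold $\beta=\alpha+1$. For Theorem \ref{thm:smooth} we replace the stretching by alternating shears, each of which needs only one jump length. The use of finer and finer scales on shrinking time intervals is familiar from Depauw's example for the transport equation \cite{De}.

The uniqueness proof does not construct a resolvent. We mollify the difference of two solutions of the forward equation and estimate a commutator, in the spirit of DiPerna and Lions \cite{DL}. The mollifier is a Gaussian kernel whose width shrinks to zero at the final time. The shrinking is compensated by the small stable jumps, which act almost like a Brownian motion (compare \cite{AR}). The rest of the operator enters only through Kato's inequality and through its oscillation in space.

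Section 2 fixes the notation and collects standard facts on martingale problems. Section 3 contains the estimates on the forward equation, and Section 4 deduces well-posedness from them. The counterexamples are constructed in Section 5, which does not depend on Sections 3 and 4.

\section{Preliminaries}

We write $\|f\|$ for the supremum norm and $\|\varrho\|_\var$ for the total variation of a signed measure. The standard basis of $\Rd$ is $e_1,\dots,e_d$. The letter $C$ denotes constants that may change from line to line. For $r>0$ let
\[
G_r(x):=(4\pi r^2)^{-d/2}e^{-|x|^2/(4r^2)},
\]
so that $\partial G_r/\partial(r^2)=\triangle G_r$ and $G_r*G_{r'}=G_{\sqrt{r^2+r'^2}}$.

Let $a(t,z)$, $b(t,z)$ and $N(t,z,dy)$ be a measurable family of L\'evy triples with
\begin{equation}\label{eq:bounded}
\sup_{t,z}\big(|a(t,z)|+|b(t,z)|+[N(t,z,\cdot)]_2\big)<\infty.
\end{equation}
Let $\cL_{t,z}$ be the translation invariant operator \eqref{eq:L} with the triple taken at $(t,z)$, and put $\cL_tf(x):=\cL_{t,x}f(x)$. The operators $L+K_t$ are of this form. If $A$ is the generator of a L\'evy process $Z$, then $A^*$ denotes the generator of $-Z$. By Taylor's formula,
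\begin{equation}\label{eq:L1bound}
\|\cL_{t,z}^*H\|_{L^1}\le C\big(\|H\|_{L^1}+\|\nabla^2H\|_{L^1}\big).
\end{equation}

Sections 3 and 4 use the following two assumptions.

\begin{assumption}\label{ass:nd}
There are $\alpha\in(0,2)$, $\Lambda\ge1$ and a measurable kernel $\mu(t,z,d\theta)$ on $\Sd$ such that, for all $(t,z)$, all Borel sets $B$ and all $e\in\Sd$,
\begin{gather*}
N(t,z,B)\ge\int_{\Sd}\mu(t,z,d\theta)\int_0^1\one_B(r\theta)\frac{dr}{r^{1+\alpha}},\\
\mu(t,z,\Sd)\le\Lambda,\qquad\int_{\Sd}(e\cdot\theta)^2\mu(t,z,d\theta)\ge\Lambda^{-1}.
\end{gather*}
\end{assumption}

\begin{assumption}\label{ass:osc}
There are $\sigma\in[0,\alpha)$ and $C_0>0$ such that
\[
|\cL_{t,z}f(0)-\cL_{t,z'}f(0)|\le C_0r^{-\sigma}\big(\|f\|+r^2\|\nabla^2f\|\big)
\]
for all $t\ge0$, $0<r\le1$, $|z-z'|\le r$ and $f\in C_b^2(\Rd)$.
\end{assumption}

Let $X$ be the coordinate process on the Skorokhod space $D([0,\infty);\Rd)$. A probability measure $\bP$ \emph{solves the martingale problem for $\cL_t$ starting from $(s,x)$} if $X_t=x$ for $t\le s$ almost surely and
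\[
f(X_t)-\int_s^t\cL_uf(X_u)\,du,\qquad t\ge s,
\]
is a martingale for every $f\in C_b^2(\Rd)$. By bounded convergence it suffices to check this for $f\in C_c^\infty(\Rd)$. The problem is \emph{well-posed} if there is exactly one solution for each $(s,x)$.

Applying the martingale property to a bump function gives, for bounded stopping times $\tau\ge s$,
\begin{equation}\label{eq:exit}
\bP\Big(\sup_{u\le h}|X_{\tau+u}-X_\tau|>r\Big)\le Chr^{-2},\qquad h>0,\ 0<r\le1.
\end{equation}
Suppose that, in addition,
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\sup_{t,z}N(t,z,\{|y|>R\})=0.
\end{equation}
Then the solutions with starting points in a compact set form a tight family, by Aldous' criterion \cite[Theorem VI.4.5]{JS}. The same holds for a family of generators satisfying \eqref{eq:bounded} and \eqref{eq:tail} uniformly. By \eqref{eq:exit}, the limit points have no fixed times of discontinuity, so weak convergence implies convergence of all finite-dimensional distributions.

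We say that $\cL_t$ has \emph{continuous coefficients} if \eqref{eq:tail} holds and $z\mapsto\cL_{t,z}f(0)$ is continuous for all $t\ge0$ and $f\in C_b^\infty(\Rd)$. The next lemma is standard; compare \cite[Theorem (2.2)]{St75}.

\begin{lem}\label{lem:cont}
Let $\cL_t$ have continuous coefficients. Then there is a solution starting from every $(s,x)$. If $\bP_n$ are solutions starting from $(s_n,x_n)\to(s,x)$, then a subsequence converges weakly to a solution starting from $(s,x)$.
\end{lem}

\begin{proof}
For $f\in C_b^\infty(\Rd)$ we have
\begin{equation}\label{eq:lipx}
|\cL_{t,z}f(x)-\cL_{t,z}f(x')|\le C_f|x-x'|,
\end{equation}
so $(z,x)\mapsto\cL_{t,z}f(x)$ is bounded and continuous. The second assertion now follows from tightness, Skorokhod's representation and dominated convergence. For the first one, let $X^n$ move on each interval $[s+j/n,s+(j+1)/n]$ as the process with independent increments generated by $\cL_{t,z}$, where $z$ is its position at the left endpoint. These processes satisfy \eqref{eq:exit} and are tight, and the same passage to the limit gives a solution.
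\end{proof}

The lemma immediately yields the following test for non-uniqueness.

\begin{cor}\label{cor:test}
Let $\cL_t$ have continuous coefficients. Suppose that there are $T>0$, a real function $f\in C_b(\Rd)$, and solutions $\bP_n^\pm$ starting from points $(s_n^\pm,x_n^\pm)\to(0,0)$, such that $\pm\bE_n^\pm[f(X_T)]\ge1/4$ for all $n$. Then there is more than one solution starting from $(0,0)$.
\end{cor}

\section{Estimates on solutions of the forward equation}

Throughout this section Assumptions \ref{ass:nd} and \ref{ass:osc} are in force. Constants depend only on $d$, the bound in \eqref{eq:bounded} and the constants in these assumptions. Increasing $\sigma$ if necessary, we may suppose that
\[
\eta:=\frac{\alpha-\sigma}{3-\alpha}\in(0,1).
\]
Put $\alpha':=\sigma+\eta$, $c_0:=1/(4\Lambda)$ and $c_1:=\alpha'c_0/2$. Then $c_1\le1/4$ and
\begin{equation}\label{eq:exponents}
(1+\eta)(2-\alpha)=2-\alpha',\qquad(1+\eta)(3-\alpha)=3-\sigma.
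\end{equation}

The first lemma says that Kato's inequality survives, up to a small error, when a multiple of the Laplacian is subtracted from the generator.

\begin{lem}\label{lem:kato}
Let $H$ be a real Schwartz function, and let $S$ be a Borel function with $|S|\le1$ and $SH=|H|$. Then for all $(t,z)$ and $0<r\le1$,
\[
\int S\,\big(\cL_{t,z}^*-c_0r^{2-\alpha'}\triangle\big)H\,dx\le Cr^{3-\sigma}\|\nabla^3H\|_{L^1}.
\]
\end{lem}

\begin{proof}
Let $A$ be any L\'evy generator, with semigroup $(P_h)$. Then
\[
\int S(P_hH-H)\,dx\le\|P_hH\|_{L^1}-\|H\|_{L^1}\le0.
\]
Since $h^{-1}(P_hH-H)\to AH$ in $L^1$ as $h\downarrow0$, we obtain
\begin{equation}\label{eq:kato}
\int S\,AH\,dx\le0.
\end{equation}

Put $\delta:=r^{1+\eta}$. By Assumption \ref{ass:nd} and \eqref{eq:exponents}, the L\'evy measure of $\cL_{t,z}^*$ dominates a measure $\nu'$ on $\{|y|\le\delta\}$ with
\[
Q:=\frac12\int y\otimes y\,\nu'(dy)\ge\frac{\delta^{2-\alpha}}{2\Lambda(2-\alpha)}I\ge c_0r^{2-\alpha'}I,
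\qquad\int|y|^3\nu'(dy)\le Cr^{3-\sigma}.
\]
Let $A$ be obtained from $\cL_{t,z}^*$ by subtracting $\nu'$ from the L\'evy measure and adding $Q-c_0r^{2-\alpha'}I$ to the diffusion matrix. Then $A$ is a L\'evy generator, and
\begin{align*}
&\big(\cL_{t,z}^*-c_0r^{2-\alpha'}\triangle-A\big)H(x)\\
&\qquad=\int\Big[H(x+y)-H(x)-y\cdot\nabla H(x)-\tfrac12y\cdot\nabla^2H(x)y\Big]\nu'(dy).
\end{align*}
The $L^1$ norm of the right-hand side is at most $Cr^{3-\sigma}\|\nabla^3H\|_{L^1}$. Together with \eqref{eq:kato}, this proves the lemma.
\end{proof}

\begin{lem}\label{lem:osc}
For every Schwartz function $H$, all $t,z,z'$ and $0<r\le1$,
\[
\|(\cL_{t,z}^*-\cL_{t,z'}^*)H\|_{L^1}\le C_0r^{-\sigma}\Big(1+\frac{|z-z'|}r\Big)\big(\|H\|_{L^1}+r^2\|\nabla^2H\|_{L^1}\big).
\]
\end{lem}

\begin{proof}
Let $g$ be Borel with $|g|\le1$, and put $f(w):=\int g(x)H(x-w)\,dx$. Then $\|f\|\le\|H\|_{L^1}$, $\|\nabla^2f\|\le\|\nabla^2H\|_{L^1}$, and $\cL_{t,z}f(0)=\int g\,\cL_{t,z}^*H\,dx$. Divide the segment from $z$ to $z'$ into at most $1+|z-z'|/r$ pieces of length at most $r$, apply Assumption \ref{ass:osc} to each piece, and take the supremum over $g$.
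\end{proof}

A Borel family $(\varrho_t)_{t\ge s}$ of signed measures on $\Rd$ \emph{solves the forward equation} if $\sup_t\|\varrho_t\|_\var<\infty$ and
\begin{equation}\label{eq:forward}
\int f\,d\varrho_t=\int f\,d\varrho_s+\int_s^t\!\!\int\cL_uf\,d\varrho_u\,du,\qquad t\ge s,\ f\in C_b^2(\Rd).
\end{equation}
The following proposition is the main estimate.

\begin{prop}\label{prop:main}
Let $(\varrho_t)_{t\ge s}$ solve the forward equation. Let $s<t\le s+1$ and $0<\eps\le2^{-1/\alpha'}$, and put
\[
r(u):=\big(\eps^{\alpha'}+c_1(t-u)\big)^{1/\alpha'},\qquad s\le u\le t.
\]
Let $\partial^j$ be the identity if $j=0$, and a first order partial derivative if $j=1$. Then
\begin{equation}\label{eq:main}
\|\partial^jG_\eps*\varrho_t\|_{L^1}\le\|\partial^jG_{r(s)}*\varrho_s\|_{L^1}+C\int_s^tr(u)^{-\sigma-j}\|\varrho_u\|_\var\,du.
\end{equation}
\end{prop}

\begin{proof}
We have $\eps\le r(u)\le1$ and $\frac d{du}r(u)^2=-c_0r(u)^{2-\alpha'}$. Put $g_u:=\partial^jG_{r(u)}$ and $F_u:=g_u*\varrho_u$. Apply \eqref{eq:forward} and the product rule to the test function $g_u(x-\cdot)$. For each $x$, this shows that $u\mapsto F_u(x)$ is absolutely continuous, with
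\begin{equation}\label{eq:dF}
\partial_uF_u(x)=\int\big(\cL_{u,x'}^*-c_0r(u)^{2-\alpha'}\triangle\big)g_u(x-x')\,\varrho_u(dx').
\end{equation}
By \eqref{eq:L1bound}, the $L^1$ norm of the right-hand side is bounded on $[s,t]$. So, with $S_u:=\operatorname{sgn}F_u$,
\begin{equation}\label{eq:chain}
\|F_t\|_{L^1}-\|F_s\|_{L^1}=\int_s^t\!\!\int S_u\,\partial_uF_u\,dx\,du.
\end{equation}

Fix $u$ and write $r=r(u)$. We localize \eqref{eq:dF} at the scale $r$ by means of
\[
H_{z,x'}(x):=G_r(x-z)g_u(x-x'),\qquad H_z(x):=G_r(x-z)F_u(x).
\]
These are Schwartz functions of $x$, and
\[
\int H_{z,x'}\,dz=g_u(\cdot-x'),\qquad\int H_{z,x'}\,\varrho_u(dx')=H_z,\qquad S_uH_z=|H_z|.
\]
Since $|\nabla^lG_r|\le C_lr^{-l}G_{2r}$, we have
\begin{equation}\label{eq:H}
\|\nabla^lH_{z,x'}\|_{L^1}\le Cr^{-l-j}G_{\sqrt8r}(z-x'),\qquad0\le l\le3.
\end{equation}
By \eqref{eq:L1bound} and \eqref{eq:H} we may use Fubini's theorem to rewrite \eqref{eq:dF} as
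\[
\partial_uF_u=\int\big(\cL_{u,z}^*-c_0r^{2-\alpha'}\triangle\big)H_z\,dz
+\iint\big(\cL_{u,x'}^*-\cL_{u,z}^*\big)H_{z,x'}\,dz\,\varrho_u(dx')=:J_1+J_2.
\]
Lemma \ref{lem:kato} and \eqref{eq:H} give
\[
\int S_uJ_1\,dx\le Cr^{3-\sigma}\int\|\nabla^3H_z\|_{L^1}\,dz\le Cr^{-\sigma-j}\|\varrho_u\|_\var.
\]
Lemma \ref{lem:osc} and \eqref{eq:H} give
\[
\|J_2\|_{L^1}\le Cr^{-\sigma-j}\|\varrho_u\|_\var\int\Big(1+\frac{|z|}r\Big)G_{\sqrt8r}(z)\,dz\le Cr^{-\sigma-j}\|\varrho_u\|_\var.
\]
Inserting both bounds into \eqref{eq:chain} yields \eqref{eq:main}.
\end{proof}

\begin{cor}\label{cor:forward}
Let $(\varrho_t)_{t\ge s}$ solve the forward equation, let $s<t\le s+1$, and put $r_0:=(c_1(t-s))^{1/\alpha'}$.

\emph{(i)} We have
\begin{equation}\label{eq:gronwall}
\|\varrho_t\|_\var\le\|G_{r_0}*\varrho_s\|_{L^1}+C\int_s^t(t-u)^{-\sigma/\alpha'}\|\varrho_u\|_\var\,du.
\end{equation}
In particular, if $\varrho_s=0$, then $\varrho_u=0$ for all $u\ge s$.

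\emph{(ii)} If the $\varrho_u$ are probability measures, then $\varrho_t$ has a density, and
\begin{equation}\label{eq:density}
\|\varrho_t-G_\eps*\varrho_t\|_\var\le C\big(\eps/r_0+\eps^\eta\big),\qquad0<\eps\le2^{-1/\alpha'}.
\end{equation}
\end{cor}

\begin{proof}
(i) Take $j=0$ in \eqref{eq:main}. Note that $r(u)\ge(c_1(t-u))^{1/\alpha'}$ and that $\|G_r*\varrho_s\|_{L^1}$ is non-increasing in $r$. Letting $\eps\to0$ gives \eqref{eq:gronwall}. Since $\sigma<\alpha'$, if $\varrho_s=0$ then \eqref{eq:gronwall} forces $\varrho_u=0$ on an interval $[s,s+T_0]$, where $T_0>0$ does not depend on $s$. This argument can be repeated.

(ii) Take $j=1$ in \eqref{eq:main}. As $du=-Cr^{\alpha'-1}dr$, we get
\[
\|\nabla G_\eps*\varrho_t\|_{L^1}\le Cr_0^{-1}+C\int_\eps^1r^{\eta-2}\,dr\le C\big(r_0^{-1}+\eps^{\eta-1}\big).
\]
Because $\partial_\eps G_\eps=2\eps\sum_i\partial_iG_{\eps/\sqrt2}*\partial_iG_{\eps/\sqrt2}$, the same bound holds for $\|\partial_\eps G_\eps*\varrho_t\|_{L^1}$. It is integrable at $\eps=0$. Hence $G_\eps*\varrho_t$ converges in $L^1$, necessarily to $\varrho_t$, and \eqref{eq:density} follows by integration.
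\end{proof}

\section{Well-posedness of the martingale problem for $\cL_t$}

\begin{thm}\label{thm:general}
Under Assumptions \ref{ass:nd} and \ref{ass:osc}, the martingale problem for $\cL_t$ is well-posed. For $t>s$, the law of $X_t$ under the solution starting from $(s,x)$ has a density, which depends continuously in $L^1(\Rd)$ on $x$.
\end{thm}

\begin{proof}
\emph{Uniqueness.} Let $\bP^1$ and $\bP^2$ be solutions starting from $(s,x)$. Suppose that $(X_{t_1},\dots,X_{t_n})$ has the same law under both, where $s=t_1<\dots<t_n$. This is true for $n=1$. For a bounded Borel function $Y$ of $(X_{t_1},\dots,X_{t_n})$, put
\[
\varrho_t(B):=\bE^1[Y\one_B(X_t)]-\bE^2[Y\one_B(X_t)],\qquad t\ge t_n.
\]
By the martingale property this family solves the forward equation, and $\varrho_{t_n}=0$. Corollary \ref{cor:forward}(i) shows that it vanishes. By induction all finite-dimensional distributions agree, so $\bP^1=\bP^2$.

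\emph{Existence.} In the first two steps we assume that $N(t,z,\{|y|>1\})=0$.

\emph{Step 1: approximation.} Let
\[
\cL^n_{t,z}:=\int G_{1/n}(z-z')\cL_{t,z'}\,dz'.
\]
These generators have continuous coefficients, and they satisfy \eqref{eq:bounded} and both assumptions with constants independent of $n$. By Lemma \ref{lem:cont} there are solutions $\bP_n$ for $\cL_t^n$ starting from $(s,x)$. After passing to a subsequence, $\bP_n$ converges weakly to some $\bP_\infty$.

Fix $f\in C_c^\infty(\Rd)$, and put $g(u,x):=\cL_uf(x)$ and $g_m(u,x):=\cL_u^mf(x)$. By \eqref{eq:lipx},
\[
\|g_m(u,\cdot)-G_{1/m}*g(u,\cdot)\|\le C/m.
\]
So for each $u$, $g_m(u,\cdot)\to g(u,\cdot)$ boundedly and almost everywhere. We claim that
\begin{equation}\label{eq:claim}
\lim_{m\to\infty}\sup_{n\le\infty}\bE_n\big[|g_m-g|(u,X_u)\big]=0,\qquad u>s.
\end{equation}
Let $\varrho_u^n$ be the law of $X_u$ under $\bP_n$. Apply \eqref{eq:density} on the interval $[s\vee(u-1),u]$. It shows that $\|\varrho_u^n-G_\eps*\varrho_u^n\|_\var\to0$ as $\eps\to0$, uniformly in $n<\infty$. By lower semicontinuity of the total variation, this extends to $n=\infty$. For fixed $\eps$, the densities $G_\eps*\varrho_u^n$ are uniformly bounded and uniformly tight. So the integral of $|g_m-g|(u,\cdot)$ against them tends to zero uniformly in $n$. This proves \eqref{eq:claim}.

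\emph{Step 2: passage to the limit.} Let $s\le t_1<t_2$, and let $Y$ be a bounded continuous function of finitely many $X_u$ with $u\le t_1$. Put
\[
\Xi(h):=Y\Big(f(X_{t_2})-f(X_{t_1})-\int_{t_1}^{t_2}h(u,X_u)\,du\Big).
\]
Then $\bE_n[\Xi(g_n)]=0$. Since $g_m$ is bounded and continuous in $x$, we also have $\bE_n[\Xi(g_m)]\to\bE_\infty[\Xi(g_m)]$ as $n\to\infty$. By \eqref{eq:claim} and dominated convergence,
\[
\lim_{m\to\infty}\sup_{n\le\infty}\bE_n\big[|\Xi(g_m)-\Xi(g)|\big]=0.
\]
Together these three facts give $\bE_\infty[\Xi(g)]=0$. So $\bP_\infty$ is a solution.

\emph{Step 3: large jumps.} In the general case, let $\cL_t^0$ be obtained by restricting $N$ to $\{|y|\le1\}$. Since $|(\cL_{t,z}-\cL^0_{t,z})f(0)|\le C\|f\|$, both assumptions hold for $\cL_t^0$. Its martingale problem is therefore well-posed, and the solution is measurable in the starting point \cite[Theorem 4.4.6]{EK}. The operator $\cL_t-\cL_t^0$ is a jump operator with bounded rate. Adding such an operator preserves the existence of solutions; see \cite[Proposition 4.10.2]{EK}, applied to the time-space process.

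\emph{Densities.} Their existence is part of Corollary \ref{cor:forward}(ii). Let $x_n\to x$, and let $\varrho_t^n$ now be the difference of the laws of $X_t$ for the starting points $(s,x_n)$ and $(s,x)$. Put $w(t):=\limsup_n\|\varrho_t^n\|_\var\le2$. By \eqref{eq:gronwall} and Fatou's lemma,
\[
w(t)\le C\int_s^t(t-u)^{-\sigma/\alpha'}w(u)\,du,\qquad s<t\le s+1.
\]
Hence $w=0$ on $(s,s+1]$. Repeating the argument from time $s+1$ on gives $w(t)=0$ for all $t>s$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:threshold}(i)}
Assumption \ref{ass:nd} follows from \eqref{eq:lower}. Suppose that $\|f\|+r^2\|\nabla^2f\|\le1$ with $0<r\le1$. Then $\|\nabla f\|\le C/r$, and
\[
\big|f(y)-f(0)-\one_{\beta>1}\one_{\{|y|\le1\}}y\cdot\nabla f(0)\big|\le Cr^{-\beta}(1\wedge|y|^\beta).
\]
Indeed, the left-hand side is at most $2$ for $|y|>1$. For $|y|\le1$ it is at most $C\min(1,|y|/r)$ if $\beta\le1$, and at most $C\min(|y|/r,|y|^2/r^2)$ if $\beta>1$. So for $|z-z'|\le r$,
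\[
|\cL_{t,z}f(0)-\cL_{t,z'}f(0)|\le Cr^{-\beta}[M(t,z,\cdot)-M(t,z',\cdot)]_\beta\le Cr^{\gamma-\beta}.
\]
Thus Assumption \ref{ass:osc} holds with $\sigma=(\beta-\gamma)^+<\alpha$, and Theorem \ref{thm:general} applies. \qed

\begin{rem}
Assumption \ref{ass:osc} is stable under sums. A bounded drift that is $\gamma$-H\"older in $x$, uniformly in $t$, satisfies its inequality with $\sigma=1-\gamma$. A diffusion matrix with this property satisfies it with $\sigma=2-\gamma$. Consequently, for $1<\alpha<2$, Theorem \ref{thm:threshold}(i) remains true if we add any bounded measurable drift and any bounded, possibly degenerate, diffusion matrix $a(t,x)$ whose H\"older exponent in $x$ exceeds $2-\alpha$. For $\alpha\le1$ we may add any bounded drift whose H\"older exponent exceeds $1-\alpha$.
\end{rem}

\section{Construction of generators without uniqueness}

Fix $k\in C_b^\infty(\R)$ with $k\ge0$ and $k(u)=1-u$ for $|u|\le1/2$. We will use the maximal inequality for a L\'evy process $Z$ with exponent $\psi$ (see \cite[Section 5.1]{BSW}):
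\begin{equation}\label{eq:max}
\bP\Big(\sup_{u\le t}|Z_u|>r\Big)\le Ct\sup_{|\xi|\le1/r}|\psi(\xi)|.
\end{equation}

\subsection*{Proof of Theorem \ref{thm:smooth}}

\emph{Step 1: the operator.} In case (i) let $\lambda_n:=2^{n^2}$, $n\ge0$. In case (ii) choose $p$ with
\begin{equation}\label{eq:p}
\frac{m+1}{\beta-1}<p<\frac1\alpha-1,
\end{equation}
which is possible by the assumption on $\alpha$, and let $\lambda_n:=2^{pn}$. For $n\ge1$ put
\[
h_n:=\lambda_n^{-1}\le\tfrac12,\qquad b_n:=\lambda_{n+1}-\lambda_{n-1},\qquad I_n:=[2^{-n},2^{-n+1}].
\]
Let $v_n:=e_1$ for odd $n$ and $v_n:=e_2$ for even $n$. Take $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$ and $\int\chi=1$. Then $\chi_n(u):=2^n\chi(2^nu)$ is supported in the interior of $I_n$ and has integral one. Define
\begin{equation}\label{eq:Kaut}
Kf(x):=\sum_{n\ge1}b_n\chi_n(x_3)\,k(v_{n+1}\cdot x)\big[f(x+h_nv_n)-f(x)-h_nv_n\cdot\nabla f(x)\big].
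\end{equation}

The $x$-derivatives of order $j$ of the $n$-th rate $b_n\chi_n(x_3)k(v_{n+1}\cdot x)$ are bounded by $C_j\lambda_{n+1}2^{(j+1)n}$. Let $\Pi:=\sum_nw_n\delta_{h_nv_n}$, where
\[
w_n:=2^{n^2+n^{3/2}}\ \text{ in case (i)},\qquad w_n:=2^{(p+m+1)n}\ \text{ in case (ii)}.
\]
The kernel of $K$ is $\kappa(x,y)\Pi(dy)$, where $\kappa(x,h_nv_n)$ is the $n$-th rate divided by $w_n$. In case (i), each $x$-derivative of $\kappa$ is bounded, and
\[
[\Pi]_\beta=\sum_n2^{n^{3/2}-(\beta-1)n^2}<\infty\qquad\text{for every }\beta>1.
\]
In case (ii), the $x$-derivatives of $\kappa$ up to order $m$ are bounded, and $[\Pi]_\beta=\sum_n2^{(m+1-(\beta-1)p)n}$ is finite by \eqref{eq:p}. So $K$ has the stated regularity. By dominated convergence, $\cL:=L+K$ has continuous coefficients.

\emph{Step 2: a conserved phase.} Define smooth functions $\xi:(0,\infty)\to\Rd$ and $\varphi:(0,\infty)\to\R$ by
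\[
\xi'=-2\pi\sum_nb_n\chi_nv_{n+1},\qquad\varphi'=2\pi\sum_nb_n\chi_n,
\]
with $\xi(1)=2\pi(\lambda_1v_1+\lambda_0v_2)$ and $\varphi(1)=0$. Since $v_{n+2}=v_n$, induction gives $\xi(2^{-n+1})=2\pi(\lambda_nv_n+\lambda_{n-1}v_{n+1})$. Hence
\begin{equation}\label{eq:resonance}
h_nv_n\cdot\xi(u)=2\pi,\qquad u\in I_n.
\end{equation}
In particular $|\xi(u)|\to\infty$ as $u\downarrow0$. For $x_3>0$ put
\[
F(x):=\exp\big(i\xi(x_3)\cdot x+i\varphi(x_3)\big).
\]
Let $x_3\in I_n$. By \eqref{eq:resonance}, $F(x+h_nv_n)=F(x)$ and $h_nv_n\cdot\nabla F(x)=2\pi iF(x)$. Also $\xi$ has no third component. Therefore
\begin{align*}
KF(x)&=-2\pi i\,b_n\chi_n(x_3)\,k(v_{n+1}\cdot x)F(x),\\
\partial_3F(x)&=2\pi i\,b_n\chi_n(x_3)\,(1-v_{n+1}\cdot x)F(x).
\end{align*}
By the choice of $k$,
\begin{equation}\label{eq:conserved}
(\partial_3+K)F(x)=0,\qquad|x|\le\tfrac12,\ x_3>0.
\end{equation}

We now cut off $F$. Let $\zeta$ and $\zeta_1$ be smooth functions with values in $[0,1]$. We require that $\zeta(u)=0$ for $u\le1/4$ and $\zeta(u)=1$ for $u\ge1/2$, and that $\zeta_1\in C_c^\infty(\Rd)$ equals one on the unit ball. For $s>0$, the function
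\[
F_s(x):=\zeta(x_3/s)\zeta_1(x)F(x),
\]
extended by zero to $\{x_3\le0\}$, belongs to $C_c^\infty$ and satisfies $|F_s|\le1$.

Let $|x|\le1/2$ and $x_3\ge s$. Then \eqref{eq:conserved} holds at $x$ with $F_s$ in place of $F$. So $\cL F_s(x)=0$ in case (i). In case (ii), the formulas for $\xi$ and $\varphi$ give $|\nabla F(x')|\le C(x_3')^{-p-1}$ for $|x'|\le1$, $x_3'>0$. We use this for $|y|\le x_3/2$, and $|F_s|\le1$ for larger $y$, to get
\[
|F_s(x+y)-F_s(x)|\le C\min\big(1,|y|x_3^{-p-1}\big),\qquad y\in\Rd.
\]
Since $\alpha<1$, it follows that
\begin{equation}\label{eq:error}
|\cL F_s(x)|=|\triangle^{\alpha/2}F_s(x)|\le Cx_3^{-(p+1)\alpha},
\end{equation}
with $C$ independent of $s$. Note that $(p+1)\alpha<1$ by \eqref{eq:p}.

\emph{Step 3: the phase is remembered.} Let $0<s<T\le1/4$, and let $x$ satisfy $|x|\le1/4$ and $x_3=s$. Let $\bP$ be any solution for $\cL$ starting from $(0,x)$. The operator $K$ annihilates functions of $x_3$ alone. Hence $Z_t:=X_t^3-s-t$ vanishes in case (i), and is a one-dimensional symmetric $\alpha$-stable process in case (ii). In the latter case \eqref{eq:max} gives
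\[
\bP\big(|Z_t|>t/2\text{ for some }t\le T\big)\le\sum_{j\ge0}\bP\Big(\sup_{t\le2^{-j}T}|Z_t|>2^{-j-2}T\Big)\le CT^{1-\alpha}.
\]
Let
\[
\tau:=\inf\{t\ge0:|X_t|>1/2\ \text{ or }\ |Z_t|>t/2\}.
\]
By the last estimate and \eqref{eq:exit}, $\bP(\tau\le T)\to0$ as $T\to0$, uniformly in $x$ and $\bP$.

For $t<\tau$ we have $|X_t|\le1/2$ and $X_t^3\ge s+t/2$. By optional stopping and Step 2, the difference $\bE[F_s(X_{T\wedge\tau})]-F(x)$ is zero in case (i). In case (ii), by \eqref{eq:error}, its modulus is at most $CT^{1-(p+1)\alpha}$. On $\{\tau>T\}$ we have $X_T^3\ge s+T/2$, and thus $F_s(X_T)=F(X_T)=F_T(X_T)$. So we can fix $T$ so small that
\begin{equation}\label{eq:remember}
\big|\bE[F_T(X_T)]-F(x)\big|\le\tfrac12
\end{equation}
for all $x$ with $|x|\le1/4$ and $0<x_3<T$, and for every solution starting from $(0,x)$.

\emph{Step 4: conclusion.} Since $|\xi(u)|\to\infty$ as $u\downarrow0$, there are points $x_n^\pm\to0$ with positive third coordinate and $F(x_n^\pm)=\pm1$. Put $f:=\operatorname{Re}F_T\in C_c^\infty(\Rd)$. By \eqref{eq:remember}, for large $n$ every solution starting from $(0,x_n^\pm)$ satisfies
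\begin{equation}\label{eq:pm}
\pm\bE[f(X_T)]\ge\tfrac12.
\end{equation}
Such solutions exist by Lemma \ref{lem:cont}, and Corollary \ref{cor:test} gives non-uniqueness at the origin.

Finally, suppose that $(P_t)$ is a Feller semigroup on $C_0(\Rd)$ whose generator agrees with $\cL$ on $C_c^\infty(\Rd)$. By \eqref{eq:bounded} and \eqref{eq:tail}, $\|\cL[\zeta_1(\cdot/R)]\|\to0$ as $R\to\infty$, so $P_t1=1$. The associated process then solves the martingale problem from every starting point. By \eqref{eq:pm}, $P_Tf$ is discontinuous at the origin, which is a contradiction. \qed

\subsection*{Proof of Theorem \ref{thm:threshold}(ii)}

\emph{Case 1: $\alpha+1<\beta\le2$.} We construct an example with $C^\infty$ coefficients, which are in particular $\gamma$-H\"older for all $\gamma\le1$. For $0<t\le1$ let
\[
h(t):=\big((\beta-1)t\big)^{1/(\beta-1)}\le1,\qquad\text{so that}\quad h'=h^{2-\beta},
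\]
and put
\[
K_tf(x):=k(x_1)\,h(t)^{-\beta}\big[f(x+h(t)e_1)-f(x)-h(t)\partial_1f(x)\big].
\]
For all other $t$ put $K_t:=0$. This operator is of order $\beta$ with $C^\infty$ coefficients, and $L+K_t$ has continuous coefficients. Let
\[
F(t,x):=\exp\big(2\pi i(x_1-1)/h(t)\big).
\]
Then $\partial_tF=2\pi i(1-x_1)h^{-\beta}F$ and $K_tF=-2\pi i\,k(x_1)h^{-\beta}F$. So for $|x|\le1/2$ and $0<t\le1$,
\[
|(\partial_t+L+K_t)F(t,x)|=\big|\psi\big(2\pi e_1/h(t)\big)\big|\le Ct^{-\alpha/(\beta-1)}.
\]
The right-hand side is integrable at $t=0$, because $\alpha<\beta-1$.

Let $0<s<T\le1$ and $|x|\le1/4$, and let $\bP$ be a solution starting from $(s,x)$. Let $\tau$ be the first time after $s$ at which $|X_t|>1/2$. Apply the martingale property to $F(t,x)\zeta_1(x/R)$ on $[s,T\wedge\tau]$, with $\zeta_1$ as above, and let $R\to\infty$. Together with \eqref{eq:exit}, this gives
\[
\big|\bE[F(T,X_T)]-F(s,x)\big|\le2\bP(\tau\le T)+C\int_0^Tt^{-\alpha/(\beta-1)}\,dt\le\tfrac12,
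\]
provided that $T$ is small. For each $s$ there are points $x^\pm$ with $|x^\pm|\le h(s)$ and $F(s,x^\pm)=\pm1$. Letting $s\downarrow0$ and applying Corollary \ref{cor:test} with $f=\operatorname{Re}F(T,\cdot)$, we see that uniqueness fails.

\emph{Case 2: $\alpha+\gamma<\beta\le2$, with $\gamma\in[0,1]$ arbitrary.} Choose $\delta$ with $\alpha<\delta<\beta-\gamma$, and put
\[
h_n:=3^{-n},\qquad t_n:=h_n^\delta,\qquad b_n:=h_n^{\gamma-\beta},\qquad n\ge1.
\]
Let $\phi:\R\to[0,1]$ be smooth and $\frac32$-periodic. We require $\phi=0$ at distance at most $1/8$ from $\frac32\Z$, and $\phi=1$ at distance at least $3/8$ from $\frac32\Z$. For $t\in(t_{n+1},t_n]$ put
\[
K_tf(x):=b_n\phi(x_1/h_n)\big[f(x+h_ne_1)+f(x-h_ne_1)-2f(x)\big],
\]
and put $K_t:=0$ for all other $t$. The kernel is symmetric, so $K_t$ has the form \eqref{eq:K}. It satisfies $[M(t,x,\cdot)]_\beta\le2$ and
\[
[M(t,x,\cdot)-M(t,x',\cdot)]_\beta\le Ch_n^\gamma\min(1,|x-x'|/h_n)\le C|x-x'|^\gamma.
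\]
Moreover, $L+K_t$ has continuous coefficients.

For $\vartheta\in\{0,1\}$ consider the lattices $\Gamma_n:=h_n(\Z+\vartheta/2)$. We have $\Gamma_n\cap\frac32h_n\Z=\Gamma_{n-1}$, where $h_0:=1$. Each point of $\Gamma_n\setminus\Gamma_{n-1}$ has exactly one of its two neighbours in $\Gamma_{n-1}$.

Let $J\ge n_0\ge1$. We build a solution starting from $(t_{J+1},\frac12\vartheta h_Je_1)$ in the form
\[
X_t=W_te_1+Z_{t-t_{J+1}},\qquad W_{t_{J+1}}=\tfrac12\vartheta h_J\in\Gamma_J,
\]
where $Z$ is the L\'evy process generated by $L$. During $(t_{n+1},t_n]$, two independent Poisson clocks of rate $b_n$, independent of $Z$, propose the jumps $\pm h_n$ of $W$. A proposal at time $t$ is accepted with probability $\phi(X^1_{t-}/h_n)$.

Suppose that $W_{t_{n+1}}\in\Gamma_n$ and $\sup_{u\le t_n}|Z_u|\le h_n/8$. Then during $(t_{n+1},t_n]$ all proposals are accepted while $W\in\Gamma_n\setminus\Gamma_{n-1}$, and all are rejected while $W\in\Gamma_{n-1}$. So, conditionally on $Z$, the process $W$ is absorbed in $\Gamma_{n-1}$ at rate $b_n$. By \eqref{eq:max}, outside an event of probability at most
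\[
\sum_{n\ge n_0}\big(Ct_nh_n^{-\alpha}+e^{-b_n(t_n-t_{n+1})}\big),
\]
we have $\sup_{u\le t_n}|Z_u|\le h_n/8$ and $W_{t_n}\in\Gamma_{n-1}$ for all $n_0\le n\le J$. The series converges by the choice of $\delta$. Fix $n_0$ such that its sum is at most $1/4$, and put $T:=t_{n_0}$.

With probability at least $3/4$, $X_T^1$ then lies within $h_{n_0}/8$ of $\Gamma_{n_0}$. For $f(x):=\cos(2\pi x_1/h_{n_0})$ this gives
\[
(-1)^\vartheta\,\bE[f(X_T)]\ge\tfrac34\cos\tfrac\pi4-\tfrac14>\tfrac14
\]
for every $J\ge n_0$. Letting $J\to\infty$ and applying Corollary \ref{cor:test} completes the proof. \qed

\end{document}
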